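\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=1.0in,bottom=1.0in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gk}{\Gamma_k^+}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Model-threshold Dimension Bound\\
for Smooth Singular Sets in the $\sigma_k$-Yamabe Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $1<k<n/2$. Li, Liu, and Ma showed that if the complement of a closed
submanifold $\Sigma^p\subset\Sn^n$ carries a complete admissible conformal
metric of constant positive $\sigma_k$-curvature, then $p\leq p_k(n)$, the
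threshold given by the products $\Hh^{p+1}\times\Sn^{n-p-1}$. We give a short
proof based on one separating hyperplane and one application of Green's
identity. The curvature equation is not used: it is enough that the Schouten
tensor lie in the closed G\aa rding cone.
\end{abstract}

\section{Introduction}

Let $g$ be a metric on a manifold of dimension $n\geq3$, and let
\[
A_g=\frac{1}{n-2}\left(\operatorname{Ric}_g-\frac{R_g}{2(n-1)}g\right)
\]
be its Schouten tensor. We write $\lambda(g^{-1}A_g)$ for its eigenvalues,
$\sigma_j$ for the elementary symmetric functions, and
\[
\Gk=\{\lambda\in\Rr^n:\sigma_1(\lambda)>0,\ldots,\sigma_k(\lambda)>0\}
\]
for the G\aa rding cone~\cite{Garding,Viaclovsky}. In the singular
$\sigma_k$-Yamabe problem one removes a closed set $\Sigma$ from the round
sphere and looks for a complete conformal metric with
$\lambda(g^{-1}A_g)\in\Gk$ and $\sigma_k(g^{-1}A_g)$ constant. We are concerned
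with how large $\Sigma$ can be.

When $k=1$, the curvature in question is a multiple of $R_g$. The bound
$\dim_H\Sigma\leq(n-2)/2$ goes back to Schoen--Yau~\cite{SchoenYau}, and
Ma--Qing~\cite{MaQing} proved it assuming only completeness and $R_g\geq0$.
For $k\geq2$, Gonz\'alez~\cite{Gonzalez} obtained $\dim_H\Sigma\leq(n-2k)/2$.
Liu--Ma--Qing--Zhong~\cite{LMQZ} used nonlinear potential theory to prove
$\dim_H\Sigma\leq(n-s)/2$ whenever $(s-2)A_g+\sigma_1(g^{-1}A_g)\,g\geq0$ with
$2\leq s<n$.

For smooth $\Sigma$, the sharp bound comes from an example. Removing an
equatorial $\Sn^p$ from $\Sn^n$ leaves a manifold conformal to
$\Hh^{p+1}\times\Sn^{q}$, where $q=n-p-1$. Twice the Schouten tensor of this
product has spectrum
\[
\Lambda_p=(\underbrace{1,\ldots,1}_{q},\underbrace{-1,\ldots,-1}_{p+1}).
\]
For real $p$, define $c_{n,p,j}$ by the power series
\begin{equation}
\sum_{j\geq0}c_{n,p,j}\,t^j=(1+t)^{n-p-1}(1-t)^{p+1},
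\label{eq:c}
\end{equation}
so that $c_{n,p,j}=\sum_{i=0}^j(-1)^{j-i}\binom{n-p-1}{i}\binom{p+1}{j-i}$.
For integers $0\leq p\leq n-1$ this number is $\sigma_j(\Lambda_p)$. The model
threshold is
\begin{equation}
p_k(n):=\sup\{p\geq0:c_{n,p,j}>0\text{ for }1\leq j\leq k\}.
\label{eq:pk}
\end{equation}
For $k=2$ and $0<p<p_2(n)$, singular solutions were constructed by
Gonz\'alez--Mazzieri~\cite{GonzalezMazzieri} and
Espinal--Gonz\'alez~\cite{EspinalGonzalez}. Li, Liu, and
Ma~\cite[Theorem~1.1]{LLM} then proved that $p\leq p_k(n)$ is necessary for
every $1<k<n/2$. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $k$ be an integer with $1<k<n/2$, and let $\Sigma\subset\Sn^n$ be a closed
smooth embedded submanifold of dimension $p<n$. Suppose that
$\Sn^n\setminus\Sigma$ carries a complete metric $g$, conformal to the round
metric, such that
\[
\lambda(g^{-1}A_g)\in\overline{\Gk}.
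\]
Then
\[
p\leq p_k(n).
\]
In particular, this bound holds if $\lambda(g^{-1}A_g)\in\Gk$ and
$\sigma_k(g^{-1}A_g)\equiv\kappa>0$.
\end{theorem}

The proof in~\cite{LLM} is pointwise. It starts from Gonz\'alez's dimension
bound and boundary lemma~\cite{Gonzalez}, and from a gradient estimate deduced
from the ball convexity theorem of Chang--Han--Yang. It then analyzes the
$\sigma_j$ at upper contact points and iterates a penalized maximum over
shrinking scales, which yields a divergent curve of finite length.

Our proof also ends with such a curve, but it needs none of these ingredients.
If $p>p_k(n)$, a hyperplane separates $\Lambda_p$ from the convex cone
$\overline{\Gk}$. This replaces the curvature condition near $\Sigma$ by a
single inequality for a linear operator $L$, namely the Laplacian with the $q$
angular directions weighted by a constant $b\leq1$. A power of the conformal
factor is then $L$-superharmonic, and Green's identity shows that almost every
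normal segment to $\Sigma$ has finite length. To see why this should work, put
$m=bq$. On functions of the distance to a flat $\Sigma$, the operator $L$ acts
like the Laplacian in codimension $m+1$, hence in total dimension $N=p+m+1$.
The separation gives $m<p+1$. This is the inequality $p>(N-2)/2$, which is the
range excluded by Schoen--Yau in dimension $N$.

Two of the ideas used here are known. Playing a superharmonic power of the
conformal factor against completeness is the strategy of~\cite{SchoenYau}, and
rays of finite length are used for this purpose in~\cite{MaQing,LMQZ}. Linear
combinations of Schouten eigenvalues with two weights appear in the vanishing
theorems of Nayatani~\cite{Nayatani} and Guan--Lin--Wang~\cite{GLW}, and the
latter compare them with the cones $\Gk$. Indeed, the limiting weight
$b=(p+1)/q$ gives the Weitzenb\"ock curvature on $(p+1)$-forms, up to a factor.
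What we add is to align the two weights with the tubes around $\Sigma$, so that
the resulting inequality can be integrated. Apart from calculus in a tubular
neighborhood, the only result we quote is the convexity of the G\aa rding cone.

Section~2 contains the algebra and one computation near $\Sigma$. Section~3
proves Theorem~\ref{thm:main}. Section~4, which is not needed for the proof,
makes the separation explicit for $k=2$ and comments on sharpness.

\section{Preliminaries}

Throughout, $1<k<n/2$, the number $p$ is an integer with $0\leq p\leq n-1$, and
$q=n-p-1$.

\subsection{Algebraic facts}

Let $\K$ be the set of real symmetric $n\times n$ matrices whose eigenvalue
vector lies in $\overline{\Gk}$. By G\aa rding's theorem~\cite{Garding} (see
also~\cite{CNS}), $\K$ is a closed convex cone. It is clear from the definition
that $\K$ is invariant under orthogonal conjugation, contains all positive
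semidefinite matrices, and consists of matrices of nonnegative trace.

\begin{lemma}\label{lem:model}
If $p>p_k(n)$, then $p\geq1$ and $\Lambda_p\notin\overline{\Gk}$.
\end{lemma}

\begin{proof}
For $1\leq j\leq k<n/2$ we have
$c_{n,0,j}=\binom{n-1}{j}-\binom{n-1}{j-1}>0$. Thus $p_k(n)\geq0$, and so
$p\geq1$. Suppose that $\Lambda_p\in\overline{\Gk}$. Then $c_{n,p,0}=1$ and
$c_{n,p,j}\geq0$ for $1\leq j\leq k$. Replacing $p$ by $p-\varepsilon$, where
$0<\varepsilon<1$, multiplies \eqref{eq:c} by
\[
\left(\frac{1+t}{1-t}\right)^{\varepsilon}
=\exp\left(2\varepsilon\Bigl(t+\frac{t^3}{3}+\frac{t^5}{5}+\cdots\Bigr)\right),
\]
all of whose Taylor coefficients are positive. Hence $c_{n,p-\varepsilon,j}>0$
for $1\leq j\leq k$, and $p-\varepsilon\leq p_k(n)$. Letting
$\varepsilon\downarrow0$ contradicts $p>p_k(n)$.
\end{proof}

\begin{lemma}\label{lem:separation}
If $\Lambda_p\notin\overline{\Gk}$, then there is $b\in(0,1]$ with $bq<p+1$
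such that, for every orthogonal projection $\Pi$ of rank $q$, the matrix
$B=(I-\Pi)+b\Pi$ satisfies
\[
\tr(BM)\geq0\qquad\text{for all }M\in\K.
\]
\end{lemma}

\begin{proof}
If $q<p+1$, take $b=1$. Assume $q\geq p+1$. By the invariance of $\K$, it
suffices to treat one $\Pi$. The matrix $E=2\Pi-I$ has spectrum $\Lambda_p$, so
it lies outside the closed convex cone $\K$. Hence some symmetric matrix $B$
satisfies
\begin{equation}
\tr(BE)<0\leq\tr(BM)\qquad\text{for all }M\in\K.
\label{eq:separate}
\end{equation}
Taking $M=\xi\otimes\xi$ shows that $B\geq0$. Adding a small positive multiple
of $I$ preserves \eqref{eq:separate}, so we may assume $B>0$. Now average
$Q^TBQ$ over the group $O(p+1)\times O(q)$ of orthogonal matrices $Q$ commuting
with $\Pi$. This also preserves \eqref{eq:separate}, because the group fixes
$E$ and preserves $\K$. The average is a positive multiple of the identity on
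each of the two blocks. After rescaling, it equals $(I-\Pi)+b\Pi$ with $b>0$.
Finally, $\tr(BE)<0$ reads $bq<p+1$, which also gives $b<1$.
\end{proof}

\subsection{A linear operator on a tubular neighborhood}

Let $\Sigma^p\subset\Rr^n$ be a closed smooth embedded submanifold. On a small
closed tubular neighborhood, let $r$ be the distance to $\Sigma$, let $\pi$ be
the nearest-point map, and let $P(x)$ be the orthogonal projection onto the
normal space $N_{\pi(x)}\Sigma$. Both $\pi$ and $P$ are smooth across $\Sigma$.
Where $r>0$, the unit vector $Dr=(x-\pi(x))/r$ lies in $N_{\pi(x)}\Sigma$, so
\[
\Pi=P-Dr\otimes Dr
\]
is an orthogonal projection of rank $q$ that annihilates $Dr$. Given
$b\in(0,1]$, put
\begin{equation}
B=(I-\Pi)+b\Pi,\qquad m=bq.
\label{eq:B}
\end{equation}
Then
\begin{equation}
B\leq I,\qquad B\,Dr=Dr,\qquad \tr B=p+m+1.
\label{eq:Bfacts}
\end{equation}
We consider the following operator and its formal adjoint:
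\[
Lu=\tr(BD^2u),\qquad L^*\phi=\dv\dv(\phi B)=\sum_{i,j}\partial_i\partial_j(\phi B_{ij}).
\]

\begin{lemma}\label{lem:adjoint}
For each fixed $a\in\Rr$, uniformly as $r\to0$,
\[
L^*\bigl(r^{a+1-q}\bigr)=\bigl(a(a+1-m)+O(r)\bigr)\,r^{a-1-q}.
\]
\end{lemma}

\begin{proof}
Put $H=r\Delta r$. Taking the divergence of $r\,Dr=x-\pi(x)$ gives
$H=n-1-\tr D\pi$. Thus $H$ is smooth across $\Sigma$. On $\Sigma$, the map
$D\pi$ is the projection onto $T\Sigma$, so $H=q+O(r)$.

Write $\theta=1-b$, so that $B=I-\theta P+\theta\,Dr\otimes Dr$. The vector
field $Y=-\theta\dv P$ is smooth across $\Sigma$. Since $|Dr|=1$, we have
$\dv(Dr\otimes Dr)=(H/r)\,Dr$. Therefore, for $s\in\Rr$,
\[
\dv(r^sB)=(s+\theta H)\,r^{s-1}Dr+r^sY.
\]
Taking the divergence once more,
\begin{align*}
L^*(r^s)&=(s+\theta H)(s-1+H)\,r^{s-2}+\theta r^{s-1}DH\cdot Dr+\dv(r^sY)\\
&=(s+\theta q)(s-1+q)\,r^{s-2}+O(r^{s-1}).
\end{align*}
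Now use $\theta q=q-m$ and take $s=a+1-q$.
\end{proof}

\section{The general dimension bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume, to the contrary, that $p>p_k(n)$. By Lemma~\ref{lem:model}, we have
$p\geq1$ and Lemma~\ref{lem:separation} applies. Fix the constant $b$ that it
provides. After stereographic projection from a point outside $\Sigma$, we
regard $\Sigma$ as a compact submanifold of $\Rr^n$ and write
$g=v^{-2}|dx|^2$ with $v>0$. The curvature hypothesis becomes
\begin{equation}
g^{-1}A_g=vD^2v-\frac12|Dv|^2I\in\K.
\label{eq:A}
\end{equation}
Define $B$ and $m$ by \eqref{eq:B}. We have $m<p+1$ by the choice of $b$. Also
$p+m>1$, because either $q\geq1$ and $m>0$, or $q=0$ and $p=n-1$. These two
inequalities allow us to choose $\alpha$ and $\gamma$ with
\begin{equation}
\max\{0,m-1\}<\alpha<\gamma<\gamma_0:=\frac{p+m-1}{2}.
\label{eq:exponents}
\end{equation}

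\medskip\noindent\emph{Step 1: a superharmonic power of $v$.}
Lemma~\ref{lem:separation}, \eqref{eq:A}, and \eqref{eq:Bfacts} give, at every
point of the tube outside $\Sigma$,
\[
vLv\geq\frac{\tr B}{2}|Dv|^2=(\gamma_0+1)|Dv|^2.
\]
Put $u=v^{-\gamma}$ and $w=\sqrt u$. Since $B\leq I$,
\begin{equation}
\begin{aligned}
-Lu&=\gamma v^{-\gamma-2}\bigl(vLv-(\gamma+1)\,BDv\cdot Dv\bigr)\\
&\geq\gamma(\gamma_0-\gamma)\,v^{-\gamma-2}|Dv|^2=c\,|Dw|^2,
\end{aligned}
\label{eq:super}
\end{equation}
where $c=4(\gamma_0-\gamma)/\gamma>0$.

\medskip\noindent\emph{Step 2: Green's identity.}
For small $\tau>0$, let
\[
\phi_\tau=r^{1-q}(r^\alpha-\tau^\alpha).
\]
Apply Lemma~\ref{lem:adjoint} with $a=\alpha$ and with $a=0$. Where $r\geq\tau$
we have $\tau^\alpha\leq r^\alpha$, and therefore
\[
L^*\phi_\tau\geq\bigl(\alpha(\alpha+1-m)-Cr\bigr)\,r^{\alpha-1-q},
\]
with $C$ independent of $\tau$. By \eqref{eq:exponents},
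$\alpha(\alpha+1-m)>0$. Hence we can fix $r_0>0$ so that, for every
$\tau\in(0,r_0)$, both $\phi_\tau$ and $L^*\phi_\tau$ are nonnegative on
$U_\tau=\{\tau<r<r_0\}$.

By the symmetry of $B$ and by \eqref{eq:super}, the vector field
$X=u\dv(\phi_\tau B)-\phi_\tau BDu$ satisfies
\[
\dv X=uL^*\phi_\tau-\phi_\tau Lu\geq c\,\phi_\tau|Dw|^2\qquad\text{in }U_\tau.
\]
On the inner boundary $\{r=\tau\}$ we have $\phi_\tau=0$, so
\[
X=uBD\phi_\tau=\alpha\tau^{\alpha-q}u\,Dr.
\]
The outward normal there is $-Dr$, so the flux through this boundary is
negative. On the fixed compact hypersurface $\{r=r_0\}$, the field $X$ is
bounded independently of $\tau$. The divergence theorem now bounds
$\int_{U_\tau}\phi_\tau|Dw|^2\,dx$ independently of $\tau$. Letting
$\tau\downarrow0$, we obtain by monotone convergence
\begin{equation}
\int_{\{0<r<r_0\}}r^{1+\alpha-q}\,|Dw|^2\,dx<\infty.
\label{eq:energy}
\end{equation}

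\medskip\noindent\emph{Step 3: a normal segment of finite length.}
Write $x=y+re$, where $(y,e)$ belongs to the unit normal bundle of $\Sigma$.
In these coordinates $dx$ is comparable to $r^q\,dr\,dy\,de$. By
\eqref{eq:energy} and Fubini's theorem, for almost every $(y,e)$ the function
$W(r)=w(y+re)$ satisfies
\[
\int_0^{r_0}r^{1+\alpha}\,W'(r)^2\,dr<\infty.
\]
Fix one such $(y,e)$. For $0<\rho<r_0$, the Cauchy--Schwarz inequality gives
\[
W(\rho)\leq W(r_0)+C\left(\int_\rho^{r_0}r^{-1-\alpha}\,dr\right)^{1/2}
\leq C'\rho^{-\alpha/2}.
\]
Since $1/v=w^{2/\gamma}$ and $\alpha<\gamma$, the segment
$\{y+\rho e:0<\rho\leq r_0\}$ has $g$-length
\[
\int_0^{r_0}W(\rho)^{2/\gamma}\,d\rho
\leq C''\int_0^{r_0}\rho^{-\alpha/\gamma}\,d\rho<\infty.
\]
But this segment tends to $y\in\Sigma$, so it leaves every compact subset of
$\Sn^n\setminus\Sigma$. This contradicts the completeness of $g$.
\end{proof}

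\section{The quadratic case and sharpness}

For $k=2$, the weight in Lemma~\ref{lem:separation} can be written down. Here
$2c_{n,p,2}=(q-p-1)^2-n$, and $p>p_2(n)$ means $q-p-1<\sqrt n$. Every $M\in\K$
satisfies $|M|\leq\tr M$ in the Hilbert--Schmidt norm, because
$2\sigma_2(M)=(\tr M)^2-|M|^2$. With $E=2\Pi-I$, the Cauchy--Schwarz inequality
gives $\tr(EM)\leq\sqrt n\,\tr M$. We may therefore take
\[
B=\frac{\sqrt n\,I-E}{\sqrt n+1},\qquad b=\frac{\sqrt n-1}{\sqrt n+1}.
\]
For this $b$, the condition $bq<p+1$ is exactly $q-p-1<\sqrt n$.

\begin{remark}[Sharpness]
The power series argument in Lemma~\ref{lem:model} shows that the set in
\eqref{eq:pk} is an interval containing $0$. By continuity, every integer $p$
with $0\leq p\leq p_k(n)$ has $c_{n,p,j}\geq0$ for $1\leq j\leq k$, that is,
$\Lambda_p\in\overline{\Gk}$. The product metric on $\Sn^n\setminus\Sn^p$ then
satisfies the hypotheses of Theorem~\ref{thm:main}. So, under the closed-cone
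hypothesis, the theorem identifies exactly the dimensions that occur. That
equality can also occur with $\sigma_2\equiv\kappa>0$ is a separate result of
Li, Liu, and Ma~\cite[Theorem~1.2]{LLM}, which we neither use nor reprove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg, and J.~Spruck,
\emph{The Dirichlet problem for nonlinear second order elliptic equations, III:
Functions of the eigenvalues of the Hessian},
Acta Math. \textbf{155} (1985), 261--301.

\bibitem{EspinalGonzalez}
M.~F. Espinal and M.~d.~M. Gonz\'alez,
\emph{A gluing construction of singular solutions for a fully non-linear
equation in conformal geometry}, arXiv:2404.05965.

\bibitem{Garding}
L.~G\aa rding, \emph{An inequality for hyperbolic polynomials},
J. Math. Mech. \textbf{8} (1959), 957--965.

\bibitem{Gonzalez}
M.~d.~M. Gonz\'alez,
\emph{Singular sets of a class of locally conformally flat manifolds},
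Duke Math. J. \textbf{129} (2005), 551--572.

\bibitem{GonzalezMazzieri}
M.~d.~M. Gonz\'alez and L.~Mazzieri,
\emph{Singularities for a fully non-linear elliptic equation in conformal
geometry}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{9} (2014), 223--244.

\bibitem{GLW}
P.~Guan, C.-S. Lin, and G.~Wang,
\emph{Schouten tensor and some topological properties},
Comm. Anal. Geom. \textbf{13} (2005), 887--902.

\bibitem{LLM}
J.~Li, Y.~Liu, and X.-N. Ma,
\emph{A model-threshold dimension bound and sharp critical ends for smooth
singular sets of constant positive $\sigma_k$-curvature metrics},
arXiv:2608.16571.

\bibitem{LMQZ}
H.~Liu, S.~Ma, J.~Qing, and S.~Zhong,
\emph{$p$-Laplace equations in conformal geometry}, arXiv:2308.02468.

\bibitem{MaQing}
S.~Ma and J.~Qing,
\emph{Linear potentials and applications in conformal geometry},
arXiv:2209.02823.

\bibitem{Nayatani}
S.~Nayatani, \emph{Patterson--Sullivan measure and conformally flat metrics},
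Math. Z. \textbf{225} (1997), 115--131.

\bibitem{SchoenYau}
R.~Schoen and S.-T. Yau,
\emph{Conformally flat manifolds, Kleinian groups and scalar curvature},
Invent. Math. \textbf{92} (1988), 47--71.

\bibitem{Viaclovsky}
J.~A. Viaclovsky,
\emph{Conformal geometry, contact geometry, and the calculus of variations},
Duke Math. J. \textbf{101} (2000), 283--316.

\end{thebibliography}

\end{document}
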